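\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Triangles in stationary Poisson hyperplane tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{{\rm d}}
\newcommand{\1}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Miles showed in 1964 that the proportion of triangles among the cells of a stationary, isotropic Poisson line tessellation is $2-\pi^2/6$. We prove that no directional distribution gives a larger proportion, that only the linear images of isotropic tessellations attain this value, and that the maximum is stable. The same bound, with the same equality case, holds for the two-dimensional faces of a stationary Poisson hyperplane tessellation in any dimension. It is also the sharp asymptotic bound for the proportion of triangles formed by independent random lines with an arbitrary absolutely continuous distribution.
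\end{abstract}

\section{Introduction}\label{sec1}

The typical cell of a stationary Poisson line tessellation has four vertices on average, whatever the directions of the lines may be. The distribution of the vertex number, however, depends on the directions, and few of its values are known explicitly. In the isotropic case, Miles \cite{Mil64} found that the proportion of triangles is
$$ p_0:=2-\frac{\pi^2}{6}=0.3550\dots,$$
and Tanner \cite{Tan83} determined the proportion of quadrilaterals. Integral representations for the laws of such random polygons were given by George \cite{Geo87} and Calka \cite{Cal03}. If the lines have only two directions, there are no triangles at all. Heerten, Krecklenberg and Th\"ale \cite{HKT24} computed the proportion of triangles for finitely many equally spread directions. For three directions it is largest, namely $2/9$, when the weights are equal, and Miles' value is recovered when the number of equally weighted directions tends to infinity. The three-directional case was studied further in \cite{HHT23}. These results suggest an extremal problem which, to our knowledge, has remained unsolved: which directional distributions produce the largest proportion of triangles?

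For the variance of the vertex number, the corresponding problem was solved by Schneider \cite{Sch16}. The maximum is attained precisely by the linear images of isotropic processes, and in the plane it equals $\pi^2/2-4$. A random integer $N\ge 3$ with mean $4$ satisfies $2\,\bP(N=3)=\bE|N-4|\le{\rm Var}\,N$, so the proportion of triangles is at most $\pi^2/4-2=0.467\dots$. We know of no better general bound in the literature.

In this note we show that the maximum is $p_0$, with no assumption on the directional distribution. Theorem \ref{T1} in Section \ref{sec5} contains the inequality, the equality case and a stability estimate. Theorem \ref{T2} in Section \ref{sec6} extends the inequality and the equality case to the typical $2$-face of a Poisson hyperplane tessellation in $\R^d$. Theorem \ref{T3} in Section \ref{sec7} dispenses with stationarity: $n$ independent lines with a common density form at most $(p_0+o(1))\binom n2$ triangles, almost surely. For comparison, deterministic simple arrangements can have $(2/3+o(1))\binom n2$ triangles, by a construction of F\"uredi and Pal\'asti \cite{FP84}. The analogous extremal problem for the proportion of simplices among the cells in dimension $d\ge3$ is not settled here.

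Our starting point is the method used by Bonnet \cite{Bon18} and Schneider \cite{Sch19} for small cells and faces (see also \cite[Thm.~10.4.6]{SW08}). The hyperplanes bounding a simplex are described by their normals together with the incenter and the inradius, and the inradius is integrated out. This expresses the proportion of triangles as a triple integral of a harmonic sum. We estimate that sum by the Cauchy--Schwarz inequality, taking as weights the barycentric coordinates of the incenter of a comparison triangle. The resulting kernel is conditionally negative definite and can be linearized, as is customary in energy minimization. What remains is a quadratic expression in a parametrization of the boundary of the associated zonoid. This parametrization is still at our disposal, and we choose the one given by the exterior conformal map. Such a use of the area theorem is classical in isoperimetric problems; see \cite{PS51}. The mean determinant in Lemma \ref{L4} was studied by Tabachnikov \cite{Tab11} for a different parametrization, namely by area; his results are not needed here.

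\section{Preliminaries}\label{sec2}

We use the terminology of \cite{SW08}. The space $\R^d$, $d\ge2$, has origin $o$, scalar product $\langle\cdot\,,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^d$, unit sphere $S^{d-1}$ and Lebesgue measure $\lambda_d$. For a convex body $K$, we write $h(K,\cdot)$ for its support function and $K|L$ for its orthogonal projection to a subspace $L$. Hyperplanes are written as $H(u,\tau)=\{x:\langle x,u\rangle=\tau\}$ with $u\in S^{d-1}$ and $\tau\in\R$, and $\Ha$ is the space of hyperplanes.

Let $\widehat X$ be a stationary Poisson hyperplane process. Its intensity measure has the form
\begin{equation}\label{2.1}
\widehat\Theta=\int_{S^{d-1}}\int_{-\infty}^\infty\1\{H(u,\tau)\in\cdot\}\,\D\tau\,\mu(\D u),
\end{equation}
where the finite even measure $\mu$ is the product of the intensity and the spherical directional distribution. We assume only that $\widehat X$ is {\em nondegenerate}, which means that $\mu$ is not concentrated on a great subsphere. In particular, $\mu$ may have atoms. The {\em associated zonoid} $\Pi$ is defined by
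\begin{equation}\label{2.2}
h(\Pi,x)=\frac12\int_{S^{d-1}}|\langle x,u\rangle|\,\mu(\D u),\qquad x\in\R^d,
\end{equation}
and we call $\mu$ its generating measure. The body $\Pi$ is $o$-symmetric and has interior points. It determines the even measure $\mu$ (see \cite[Sect.~3.5]{Sch14}), and hence the distribution of $\widehat X$.

The hyperplanes meeting a segment $[y,y+x]$ have $\widehat\Theta$-measure $2h(\Pi,x)$. This has two consequences. First, the section of $\widehat X$ with a translate of a subspace $L$ has the associated zonoid $\Pi|L$. Second, the image of $\widehat X$ under an invertible linear map $\Lambda$ has the associated zonoid $\Lambda^{-\top}\Pi$. Thus $\Pi$ is an ellipsoid if and only if $\widehat X$ is distributed as a linear image of an isotropic process.

The $2$-faces of the tessellation induced by $\widehat X$ form a stationary particle process. We denote its intensity by $\gamma^{(2)}$, and the intensity of the subprocess of triangles by $\gamma_\triangle$. Neither depends on the center function. The typical $2$-face $Z^{(2)}$ satisfies
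$$ \bP\left(Z^{(2)}\mbox{ is a triangle}\right)=\frac{\gamma_\triangle}{\gamma^{(2)}}.$$

Now let $d=2$. We denote this quotient by $p(\Pi)$; it is invariant under linear transformations of $\Pi$. We identify $\R^2$ with ${\mathbb C}$, write $x\wedge y=\det(x,y)={\rm Im}(\bar xy)$, and put
$$ \varrho(x):=\int_{S^1}|x\wedge u|\,\mu(\D u),\qquad x\in\R^2.$$
This is a norm. A segment of length $\ell$ orthogonal to the unit vector $u$ is met by a set of lines of measure $\ell\varrho(u)$. The cell intensity equals the area $A(\Pi)$ of the zonoid (see \cite[Sect.~10.3]{SW08}):
\begin{equation}\label{2.3}
\gamma^{(2)}=A(\Pi)=\frac12\int_{S^1}\varrho\,\D\mu.
\end{equation}

\section{The incenter}\label{sec3}

In this and the next two sections, $d=2$. For vectors $u_1,u_2,u_3\in\R^2$ we put
$$ a_1=|u_2\wedge u_3|,\qquad a_2=|u_3\wedge u_1|,\qquad a_3=|u_1\wedge u_2|$$
and
$$ F(u_1,u_2,u_3):=\frac{a_1a_2a_3}{a_1\varrho(u_1)+a_2\varrho(u_2)+a_3\varrho(u_3)},$$
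with $F=0$ if $a_1a_2a_3=0$. In each of its arguments, $F$ is even and positively homogeneous of degree one.

Formulas equivalent to the following one are known under additional assumptions on $\mu$. The proof is the planar case of the integral transform in \cite{Sch19}. The assumption made there, that great subspheres have measure zero, can be dropped, because a triangle always has a unique incircle.

\begin{lemma}\label{L1}
The intensity of the triangular cells is
$$ \gamma_\triangle=\frac23\int_{(S^1)^3}F\,\D\mu^3.$$
\end{lemma}

\begin{proof}
Let ${\sf P}$ be the set of all ${\bf u}=(u_1,u_2,u_3)\in(S^1)^3$ whose convex hull has $o$ as an interior point. For ${\bf u}\in{\sf P}$, the set
$$ T({\bf u})=\{y\in\R^2:\langle y,u_i\rangle\le1\mbox{ for }i=1,2,3\}$$
is a triangle with incenter $o$ and inradius $1$.

An ordered triple of lines bounding a triangle has eight representations $(H(u_i,\tau_i))_{i=1}^3$, and in exactly one of them all $u_i$ are outer normals. The sign changes $(u_i,\tau_i)\mapsto(-u_i,-\tau_i)$ preserve $\mu\otimes\lambda_1$. The representations with outer normals correspond bijectively to the elements $({\bf u},x,r)$ of ${\sf P}\times\R^2\times(0,\infty)$, by
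$$ \tau_i=\langle x,u_i\rangle+r,\qquad i=1,2,3,$$
and the triangle is then $x+rT({\bf u})$. For fixed ${\bf u}$, the absolute Jacobian of $(x,r)\mapsto(\tau_1,\tau_2,\tau_3)$ is twice the area of ${\rm conv}\{u_1,u_2,u_3\}$, that is, $D({\bf u})=a_1+a_2+a_3$.

Let $m({\bf u})$ be the $\widehat\Theta$-measure of the set of lines meeting $T({\bf u})$. A triangle bounded by three lines of $\widehat X$ is a cell if and only if no other line meets its interior. We count the triangular cells with incenter in the unit square. The Mecke formula \cite[Cor.~3.2.3]{SW08} and the substitution above give
\begin{equation}\label{3.1}
\gamma_\triangle=\frac{8}{3!}\int_{\sf P}\int_0^\infty e^{-rm({\bf u})}\,\D r\,D({\bf u})\,\mu^3(\D{\bf u})=\frac43\int_{\sf P}\frac{D({\bf u})}{m({\bf u})}\,\mu^3(\D{\bf u}).
\end{equation}

The side lengths $\ell_i$ of $T({\bf u})$ satisfy $\sum\ell_iu_i=o$, hence $\ell_i=\kappa a_i$ with some $\kappa>0$. Twice the area of $T({\bf u})$ is equal to $\ell_1+\ell_2+\ell_3$ and also to $\ell_1\ell_2a_3$. Therefore $\kappa=D({\bf u})/(a_1a_2a_3)$. Almost every line meeting the triangle meets exactly two of its sides, so
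$$ m({\bf u})=\frac12\sum_{i=1}^3\ell_i\varrho(u_i)=\frac{D({\bf u})}{2F({\bf u})}.$$
Finally, if $a_1a_2a_3\ne0$, then exactly two of the eight triples $(\pm u_1,\pm u_2,\pm u_3)$ belong to ${\sf P}$. Hence $\int_{\sf P}F\,\D\mu^3=\frac14\int F\,\D\mu^3$, and (\ref{3.1}) yields the assertion.
\end{proof}

We transfer this formula to the boundary of $\Pi$. By a {\em parametrization} of $\Pi$ we mean an absolutely continuous map $z:\R\to{\rm bd}\,\Pi$ with $z(t+\pi)=-z(t)$ which runs through ${\rm bd}\,\Pi$ once, counterclockwise, as $t$ runs through $[0,2\pi)$. If $f\ge0$ is measurable, even and positively homogeneous of degree one, then
\begin{equation}\label{3.2}
\int_{S^1}f\,\D\mu=\int_0^\pi f(z'(t))\,\D t.
\end{equation}
Indeed, the right-hand side defines a finite even measure on $S^1$. For $f=|\langle x,\cdot\rangle|$ it equals half the total variation of $\langle x,z(\cdot)\rangle$ over a period, which is $2h(\Pi,x)$. By (\ref{2.2}), that measure is $\mu$.

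Put
$$ k(s,t):=|z'(s)\wedge z'(t)|,\qquad \rho(s):=\varrho(z'(s)).$$
Both functions have period $\pi$ in each variable. From (\ref{3.2}) and (\ref{2.3}) we get
\begin{equation}\label{3.3}
\rho(s)=\int_0^\pi k(s,s+\alpha)\,\D\alpha,\qquad\int_0^\pi\rho(s)\,\D s=2A(\Pi).
\end{equation}
Whenever $\rho(s)>0$, we can therefore define a probability measure on $(0,\pi)$ by
$$ \nu_s(\D\alpha):=\frac{k(s,s+\alpha)}{\rho(s)}\,\D\alpha.$$
The values of $s$ with $\rho(s)=0$ contribute nothing to the integrals below. For $\alpha,\alpha'\in(0,\pi)$, let
$$ q(\alpha,\alpha'):=\left(1-e^{-|\sigma(\alpha)-\sigma(\alpha')|}\right)^2,\qquad\sigma(\alpha):=\log\tan\frac\alpha2.$$

\begin{lemma}\label{L2}
For every parametrization $z$ of $\Pi$,
$$ \gamma_\triangle\le\frac12\int_0^\pi\rho(s)\iint q\,\D\nu_s\,\D\nu_s\,\D s.$$
Equality holds if $z(t)=e^{it}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1} and (\ref{3.2}),
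\begin{equation}\label{3.4}
\gamma_\triangle=\frac23\int_{[0,\pi)^3}F(z'(t_1),z'(t_2),z'(t_3))\,\D(t_1,t_2,t_3).
\end{equation}
For distinct $t_1,t_2,t_3\in[0,\pi)$, consider a triangle whose sides make the angles $t_1,t_2,t_3$ with a fixed axis. The barycentric coordinates of its incenter are
$$ \beta_j=\frac{|\sin(t_l-t_m)|}{|\sin(t_1-t_2)|+|\sin(t_2-t_3)|+|\sin(t_3-t_1)|},\qquad\{j,l,m\}=\{1,2,3\}.$$
They sum to $1$. Where the integrand of (\ref{3.4}) is not zero, the Cauchy--Schwarz inequality shows that it equals
\begin{equation}\label{3.5}
\left(\sum_{j=1}^3\frac{\rho(t_j)}{k(t_j,t_l)k(t_j,t_m)}\right)^{-1}\le\sum_{j=1}^3\beta_j^2\,\frac{k(t_j,t_l)k(t_j,t_m)}{\rho(t_j)}.
\end{equation}
If $z(t)=e^{it}$, then $k(s,t)=|\sin(s-t)|$ and $\rho$ is constant. The summands on the left are then proportional to the $\beta_j$, so equality holds.

By symmetry, the three terms on the right of (\ref{3.5}) have the same integral. In the first one we write $t_1=s$, $t_2\equiv s+\alpha$ and $t_3\equiv s+\alpha'$ modulo $\pi$, with $\alpha,\alpha'\in(0,\pi)$. For $\alpha<\alpha'$ we have
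$$ \beta_1=\frac{\sin(\alpha'-\alpha)}{\sin\alpha+\sin\alpha'+\sin(\alpha'-\alpha)}=\frac{\sin\frac{\alpha'-\alpha}2}{2\cos\frac\alpha2\,\sin\frac{\alpha'}2}=\frac12\left(1-\frac{\tan(\alpha/2)}{\tan(\alpha'/2)}\right),$$
and similarly for $\alpha'<\alpha$. Thus $\beta_1^2=q(\alpha,\alpha')/4$, and the assertion follows.
\end{proof}

\section{Two auxiliary inequalities}\label{sec4}

For $z(t)=e^{it}$, all the measures $\nu_s$ coincide with
$$ \nu^*(\D\alpha):=\tfrac12\sin\alpha\,\D\alpha.$$
We linearize the double integral of Lemma \ref{L2} at this measure. Define
$$ g(\alpha):=\int_0^\pi q(\alpha,\alpha')\,\nu^*(\D\alpha'),\qquad0<\alpha<\pi.$$
Clearly $0\le g\le1$.

\begin{lemma}\label{L3}
$\rm(a)$ The function $g$ is smooth, $g''>0$ on $(0,\pi)$, and $\int g\,\D\nu^*=p_0$.\\[1mm]
$\rm(b)$ Every probability measure $\nu$ on $(0,\pi)$ satisfies
$$ \iint q\,\D\nu\,\D\nu\le2\int g\,\D\nu-p_0.$$
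\end{lemma}

\begin{proof}
(a) Put $x=\tan(\alpha/2)$ and $y=\tan(\alpha'/2)$, so that $\nu^*$ has the distribution function $y^2/(1+y^2)$. Integration by parts gives
\begin{eqnarray*}
G(\alpha):=\int_0^\alpha q(\alpha,\alpha')\,\nu^*(\D\alpha')&=&\frac2x\int_0^x\left(1-\frac yx\right)\frac{y^2}{1+y^2}\,\D y\\
&=&1-\frac{2\arctan x}{x}+\frac{\log(1+x^2)}{x^2}.
\end{eqnarray*}
Since $q$ and $\nu^*$ are invariant under reflection at $\pi/2$, we have $g(\alpha)=G(\alpha)+G(\pi-\alpha)$. Using $\D x/\D\alpha=(1+x^2)/2$, we find
$$ G'(\alpha)=\frac{1+x^2}{x^3}\left(x\arctan x-\log(1+x^2)\right),\qquad G''(\alpha)=\frac{1+x^2}{2x^4}\,M(x),$$
where
$$ M(x)=(3+x^2)\log(1+x^2)-2x\arctan x-x^2.$$
Here $M(0)=0$ and
$$ M'(x)=2x\log(1+x^2)-2\arctan x+\frac{2x}{1+x^2},\qquad M''(x)=2\log(1+x^2)+\frac{4x^4}{(1+x^2)^2}.$$
As $M'(0)=0$ and $M''(x)>0$ for $x>0$, it follows that $G''>0$, and hence $g''>0$. Substituting $w=\sin^2(\alpha/2)$ in the logarithmic term, we also obtain
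\begin{eqnarray*}
\int g\,\D\nu^*&=&\int_0^\pi G(\alpha)\sin\alpha\,\D\alpha\\
&=&2-\int_0^\pi\alpha(1+\cos\alpha)\,\D\alpha-2\int_0^1\frac{1-w}{w}\log(1-w)\,\D w\\
&=&2-\left(\frac{\pi^2}2-2\right)+2\left(\frac{\pi^2}6-1\right)=p_0.
\end{eqnarray*}

(b) For real $\xi$,
$$ 1-\left(1-e^{-|\xi|}\right)^2=2e^{-|\xi|}-e^{-2|\xi|}=\frac6\pi\int_{-\infty}^\infty\frac{e^{i\omega\xi}}{(1+\omega^2)(4+\omega^2)}\,\D\omega.$$
The signed measure $\eta=\nu-\nu^*$ has total mass zero, and therefore
$$ \iint q\,\D\eta\,\D\eta=-\frac6\pi\int_{-\infty}^\infty\left|\int e^{i\omega\sigma(\alpha)}\,\eta(\D\alpha)\right|^2\frac{\D\omega}{(1+\omega^2)(4+\omega^2)}\le0.$$
Expanding the left-hand side and using (a), we get the assertion.
\end{proof}

We now choose the parametrization. Let $\Psi$ be the conformal map of $\{|\zeta|>1\}$ onto ${\mathbb C}\setminus\Pi$ with $\Psi(\zeta)/\zeta\to c>0$ as $\zeta\to\infty$. It is unique, hence odd, so that
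\begin{equation}\label{4.1}
\Psi(\zeta)=c\zeta+\sum_{n=1,3,5,\dots}b_n\zeta^{-n}.
\end{equation}
A conformal map onto a domain bounded by a rectifiable Jordan curve extends to a homeomorphism of the closures, and its boundary function is absolutely continuous. These are the theorems of Carath\'eodory and of F.~and M.~Riesz; see \cite[Chaps.~2 and 6]{Pom92}. Thus $z(t):=\Psi(e^{it})$ is a parametrization of $\Pi$, which we call the {\em conformal parametrization}. Its Fourier coefficients are those in (\ref{4.1}). Gronwall's area formula (see \cite[Sect.~2.1]{Dur83}) states that
\begin{equation}\label{4.2}
A(\Pi)=\pi\Big(c^2-\sum_n n|b_n|^2\Big).
\end{equation}

\begin{lemma}\label{L4}
There is an absolute constant $c_0>0$ such that the conformal parametrization satisfies
$$ \int_0^\pi\int_0^\pi g(\alpha)k(s,s+\alpha)\,\D\alpha\,\D s\le2p_0A(\Pi)-c_0\pi\sum_{n\ge3}n|b_n|^2.$$
\end{lemma}

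\begin{proof}
Write $A=A(\Pi)$ and consider
$$ J(\alpha):=\int_0^\pi z(s)\wedge z(s+\alpha)\,\D s.$$
The integrand has period $\pi$ in $s$. Hence $J$ has the continuous derivative
$$ J'(\alpha)=\int_0^\pi z(s-\alpha)\wedge z'(s)\,\D s.$$
In particular, $J(0)=J(\pi)=0$ and $J'(0)=-J'(\pi)=A$. By Fubini's theorem, $J'$ is absolutely continuous, with $J''(\alpha)=-\int_0^\pi z'(s)\wedge z'(s+\alpha)\,\D s$ almost everywhere.

If $z'(s)$ exists and is not zero, then the linear function $z'(s)\wedge\cdot$ attains its minimum over $\Pi$ at $z(s)$ and its maximum at $z(s+\pi)$. By convexity, it is nondecreasing along the boundary arc between these points. Consequently $z'(s)\wedge z'(s+\alpha)\ge0$ for almost all $\alpha\in(0,\pi)$, and
\begin{equation}\label{4.3}
\int_0^\pi k(s,s+\alpha)\,\D s=-J''(\alpha)\qquad\mbox{for almost all }\alpha\in(0,\pi).
\end{equation}

Parseval's identity gives $J(\alpha)=\pi(c^2\sin\alpha-\sum_n|b_n|^2\sin n\alpha)$. Together with (\ref{4.2}), this shows that
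\begin{equation}\label{4.4}
\Delta(\alpha):=J(\alpha)-A\sin\alpha=\pi\sum_{n\ge3}|b_n|^2(n\sin\alpha-\sin n\alpha).
\end{equation}
All terms of this series are nonnegative on $[0,\pi]$.

Both $\Delta$ and $\Delta'$ vanish at $0$ and at $\pi$. Since $g$ is convex with values in $[0,1]$, we have $|g'(\alpha)|\le1/\min\{\alpha,\pi-\alpha\}$. Hence $g\Delta'$ and $g'\Delta$ tend to zero at both endpoints, and two integrations by parts give $\int_0^\pi g\Delta''=\int_0^\pi g''\Delta$. By (\ref{4.3}) and Lemma \ref{L3}(a), the double integral in the assertion is equal to
$$ -\int_0^\pi gJ''\,\D\alpha=A\int_0^\pi g(\alpha)\sin\alpha\,\D\alpha-\int_0^\pi g\Delta''\,\D\alpha=2p_0A-\int_0^\pi g''\Delta\,\D\alpha.$$
For $n\ge3$ and $\pi/4\le\alpha\le3\pi/4$ we have $n\sin\alpha-\sin n\alpha\ge n/\sqrt2-1\ge n/3$. By (\ref{4.4}) and the positivity of $g''$, the lemma holds with $c_0=\frac13\int_{\pi/4}^{3\pi/4}g''\,\D\alpha$.
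\end{proof}

\section{The proportion of triangles in the plane}\label{sec5}

\begin{theorem}\label{T1}
Let $\widehat X$ be a nondegenerate stationary Poisson line process in $\R^2$, with associated zonoid $\Pi$. The probability that the typical cell is a triangle satisfies
$$ p(\Pi)\le2-\frac{\pi^2}6,$$
with equality if and only if $\Pi$ is an ellipse. Moreover, if $\varepsilon:=p_0-p(\Pi)>0$, then there is an $o$-symmetric ellipse $E$ with
$$ E\subset\Pi\subset\left(1+C\sqrt{\varepsilon\log(1/\varepsilon)}\right)E,$$
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
We use the conformal parametrization. Lemma \ref{L2}, Lemma \ref{L3}(b) and (\ref{3.3}) give
$$ \gamma_\triangle\le\frac12\int_0^\pi\rho(s)\left(2\int g\,\D\nu_s-p_0\right)\D s=\int_0^\pi\int_0^\pi g(\alpha)k(s,s+\alpha)\,\D\alpha\,\D s-p_0A(\Pi).$$
Applying Lemma \ref{L4} and dividing by $\gamma^{(2)}=A(\Pi)$, we obtain
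\begin{equation}\label{5.1}
p(\Pi)\le p_0-\frac{c_0\pi}{A(\Pi)}\sum_{n\ge3}n|b_n|^2.
\end{equation}
This proves the inequality.

If equality holds, then $z(t)=ce^{it}+b_1e^{-it}$, so $\Pi$ is an ellipse. Conversely, let $\Pi=B^2$ and $z(t)=e^{it}$. Then $\nu_s=\nu^*$ for all $s$, and the equality case of Lemma \ref{L2}, together with Lemma \ref{L3}(a), gives $p(B^2)=p_0$. This is Miles' result. By linear invariance it holds for all ellipses.

It remains to prove the stability estimate. By linear invariance and John's theorem, we may assume that $rB^2\subset\Pi\subset\sqrt2\,rB^2$ for some $r>0$, and that $c=1$. The number $c$ is the logarithmic capacity of $\Pi$. It increases under inclusion, so $1\le\sqrt2\,r$. Thus $A(\Pi)\ge\pi/2$, and (\ref{4.2}) shows that $|b_1|^2\le1/2$ and $A(\Pi)\le\pi$. Now (\ref{5.1}) yields
$$ \sum_{n\ge3}n|b_n|^2\le\varepsilon/c_0.$$

Since $\Pi$ is convex, ${\rm Re}\,(1+\zeta\Psi''(\zeta)/\Psi'(\zeta))>0$ for $|\zeta|>1$, which means that $\zeta\Psi'(\zeta)$ is starlike. By a theorem of Clunie \cite{Clu59}, a starlike function $\zeta+\sum_{n\ge1}\alpha_n\zeta^{-n}$ in $|\zeta|>1$ satisfies $|\alpha_n|\le2/(n+1)$ (for both facts, see also \cite[Chap.~2]{Pom75}). Therefore $|b_n|\le2/(n(n+1))$. Put $m=\lceil1/\varepsilon\rceil$, and note that $\varepsilon\le p_0<1/e$. Applying the Cauchy--Schwarz inequality to the terms with $n\le m$, we get
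$$ \delta:=\sum_{n\ge3}|b_n|\le\sqrt{\frac{\varepsilon\log m}{c_0}}+\frac2m\le C_1\sqrt{\varepsilon\log(1/\varepsilon)}$$
with an absolute constant $C_1$.

The ellipse $E_0$ bounded by the curve $e^{it}+b_1e^{-it}$ contains $(1-|b_1|)B^2\supset\frac14B^2$. Its support function differs from that of $\Pi$ by at most $\delta$ on $S^1$. If $\delta\le1/8$, it follows that
$$ (1-4\delta)E_0\subset\Pi\subset(1+4\delta)E_0\subset(1+16\delta)(1-4\delta)E_0,$$
and we take $E=(1-4\delta)E_0$. If $\delta>1/8$, we take $E=rB^2$. In both cases $E\subset\Pi\subset(1+16\delta)E$.
\end{proof}

\section{Two-dimensional faces}\label{sec6}

We return to arbitrary $d\ge2$. For linearly independent unit vectors ${\bf u}=(u_1,\dots,u_{d-2})$, let $L_{\bf u}$ be the two-dimensional subspace orthogonal to all of them. The equality case of the next theorem rests on a characterization of ellipsoids in which only the projections along generating directions are prescribed.

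\begin{lemma}\label{L5}
Let $\Pi\subset\R^d$ be a zonoid with interior points and generating measure $\mu$. If $\Pi|L_{\bf u}$ is an ellipse for all linearly independent $u_1,\dots,u_{d-2}$ in the support $S$ of $\mu$, then $\Pi$ is an ellipsoid.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=2$ being trivial. Let $d\ge3$ and $h=h(\Pi,\cdot)$. For $u\in S$, the generating measure $\mu_u$ of $\Pi|u^\perp$ is the image of $\|v|u^\perp\|\,\mu(\D v)$ under $v\mapsto(v|u^\perp)/\|v|u^\perp\|$, $v\ne\pm u$. Its support is the closure of the image of $S\setminus\{\pm u\}$. A two-dimensional limit of ellipses is an ellipse, so $\Pi|u^\perp$ satisfies the hypothesis in $u^\perp$. By induction it is an ellipsoid. Thus,
\begin{equation}\label{6.1}
\mbox{for each $u\in S$, the restriction of $h^2$ to $u^\perp$ is a positive definite quadratic form.}
\end{equation}

In particular, $h$ is differentiable on $u^\perp\setminus\{o\}$ as a function on $u^\perp$. Since $\dim u^\perp\ge2$, the measure $\mu_u$ has no atoms. It follows that $\mu$ vanishes on the span of any two linearly independent vectors $u,u'\in S$, since otherwise $\mu_u$ or $\mu_{u'}$ would have an atom.

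Choose linearly independent $u_1,u_2,u_3\in S$, and linear coordinates in which $x_j=\langle x,u_j\rangle$ for $j=1,2,3$. The three quadratic forms given by (\ref{6.1}) on the hyperplanes $\{x_j=0\}$ agree on the intersections of these hyperplanes. Hence they have the same coefficients at their common monomials, and they are the restrictions of a single quadratic form $Q$ on $\R^d$.

Let $u\in S$ lie in none of the spans of two of $u_1,u_2,u_3$. Then the subspaces $u^\perp\cap u_j^\perp$, $j=1,2,3$, are three distinct hyperplanes of $u^\perp$. The restriction of $h^2-Q$ to $u^\perp$ is a quadratic form vanishing on all three, so it is zero. The vectors $u$ in question have full $\mu$-measure and are therefore dense in $S$. By continuity, $h^2=Q$ on $u^\perp$ for every $u\in S$.

It remains to show that the hyperplanes $u^\perp$, $u\in S$, cover $\R^d$. Suppose that a unit vector $x$ is orthogonal to no element of $S$. Writing $u/\langle x,u\rangle=x+w$ with $w\in x^\perp$, we obtain a finite measure $\mu'$ with compact support $W\subset x^\perp$ such that
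$$ h(y)=\int_W|\langle y,x+w\rangle|\,\mu'(\D w),\qquad y\in\R^d.$$
Let $w_0\in W$ have maximal norm $R$; we have $R>0$ because $S$ spans $\R^d$. The linear map $y\mapsto y-\langle y,w_0\rangle x$ is a bijection from $x^\perp$ onto $(x+w_0)^\perp$. By (\ref{6.1}), the function
$$ \tilde h(y):=h(y-\langle y,w_0\rangle x)=\int_W|\langle y,w-w_0\rangle|\,\mu'(\D w),\qquad y\in x^\perp,$$
is the square root of a positive definite quadratic form.

Put $v=-w_0/R$, and let $e\in x^\perp$ be a unit vector orthogonal to $v$. For $w\in W$ we have $\langle v,w-w_0\rangle\ge\|w-w_0\|^2/(2R)$. Using $|a+b|+|a-b|-2|a|=2(|b|-|a|)_+$, we get for $t>0$
\begin{eqnarray*}
\tilde h(v+te)+\tilde h(v-te)-2\tilde h(v)&\le&2\int_W\left(t\|w-w_0\|-\frac{\|w-w_0\|^2}{2R}\right)_+\mu'(\D w)\\
&\le&Rt^2\,\mu'(\{w:0<\|w-w_0\|<2Rt\}).
\end{eqnarray*}
This is $o(t^2)$ as $t\to0$. But a Euclidean norm has a positive second derivative at $v$ in every direction not parallel to $v$. This contradiction shows that $h^2=Q$ on $\R^d$.
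\end{proof}

\begin{theorem}\label{T2}
Let $\widehat X$ be a nondegenerate stationary Poisson hyperplane process in $\R^d$, $d\ge2$. The typical $2$-face of the induced tessellation satisfies
$$ \bP\left(Z^{(2)}\mbox{ is a triangle}\right)\le2-\frac{\pi^2}6.$$
Equality holds if and only if $\widehat X$ is distributed as a linear image of an isotropic process.
\end{theorem}

\begin{proof}
By Theorem \ref{T1} we may assume $d\ge3$. Almost surely, each $2$-face lies in exactly $d-2$ hyperplanes of $\widehat X$, and these have linearly independent normals. The $2$-faces in their intersection plane are the cells of the line tessellation which the other hyperplanes induce there.

We count the $2$-faces with circumcenter in the unit cube $C^d$, applying the Mecke formula to these $d-2$ hyperplanes. For given normals ${\bf u}$, the intersection plane is $L_{\bf u}+y$ with some $y\in L_{\bf u}^\perp$, and the induced line process has the associated zonoid $\Pi|L_{\bf u}$. The expected number of its cells with center in $C^d$ is
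$$ A(\Pi|L_{\bf u})\,\lambda_2(C^d\cap(L_{\bf u}+y)).$$
For the triangles, this is multiplied by $p(\Pi|L_{\bf u})$. The map $y\mapsto(\langle y,u_j\rangle)_{j=1}^{d-2}$ has Jacobian $\nabla({\bf u})$, the $(d-2)$-volume of the parallelepiped spanned by $u_1,\dots,u_{d-2}$. Integration over $y$ therefore gives
\begin{eqnarray*}
\gamma^{(2)}&=&\frac1{(d-2)!}\int A(\Pi|L_{\bf u})\nabla({\bf u})\,\mu^{d-2}(\D{\bf u}),\\
\gamma_\triangle&=&\frac1{(d-2)!}\int p(\Pi|L_{\bf u})A(\Pi|L_{\bf u})\nabla({\bf u})\,\mu^{d-2}(\D{\bf u}),
\end{eqnarray*}
where the integrals extend over the linearly independent tuples.

By Theorem \ref{T1}, $\gamma_\triangle\le p_0\gamma^{(2)}$, with equality if and only if $\Pi|L_{\bf u}$ is an ellipse for $\mu^{d-2}$-almost all such ${\bf u}$. This condition is satisfied if $\Pi$ is an ellipsoid. Conversely, it implies by continuity the hypothesis of Lemma \ref{L5}, and hence that $\Pi$ is an ellipsoid.
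\end{proof}

\section{Independent random lines}\label{sec7}

Let $\lambda_{S^1}$ be the arc length measure on $S^1$. Let $H_1,H_2,\dots$ be independent random lines in $\R^2$, each distributed as $H(u,\tau)$, where $(u,\tau)$ has a probability density $f$ with respect to $\lambda_{S^1}\otimes\lambda_1$. We may assume that $f(-u,-\tau)=f(u,\tau)$. The first $n$ lines are almost surely in general position, so they determine $(1+o(1))\binom n2$ cells. Let $N_n$ be the number of those cells that are triangles.

For $x\in\R^2$, define the even measure
$$ \mu_x(\D u):=f(u,\langle x,u\rangle)\,\lambda_{S^1}(\D u).$$
By Fubini's theorem, it is finite for almost all $x$. Let $\Pi_x$ be the zonoid generated by $\mu_x$, and $\widehat X_x$ the corresponding stationary Poisson line process. Since $\mu_x$ has no atoms, $\widehat X_x$ is nondegenerate unless $\mu_x=0$. In the latter case we put $p(\Pi_x)=0$.

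\begin{theorem}\label{T3}
For every density $f$, almost surely
$$ \lim_{n\to\infty}\binom n2^{-1}N_n=2\int_{\R^2}p(\Pi_x)A(\Pi_x)\,\lambda_2(\D x)\le2-\frac{\pi^2}6.$$
Equality holds if $f(u,\tau)$ is proportional to $(1+\tau^2)^{-3/2}$.
\end{theorem}

\begin{proof}
Let $x$ be the intersection point of $H_1$ and $H_2$, and let $u_1,u_2$ be their normals. The substitution $\tau_j=\langle x,u_j\rangle$ shows that $(x,u_1,u_2)$ has the distribution
\begin{equation}\label{7.1}
|u_1\wedge u_2|\,\mu_x(\D u_1)\,\mu_x(\D u_2)\,\lambda_2(\D x).
\end{equation}
By (\ref{2.3}), the point $x$ has the probability density $2A(\Pi_x)$. The inequality in the theorem thus follows from Theorem \ref{T1}.

Let $m_n$ be the number of triangles among the four cells with vertex $x$ in the arrangement of $H_1,\dots,H_n$. Then $3\,\bE N_n=\binom n2\bE m_n$. Given $(x,u_1,u_2)$, let $m$ be the number of triangles among the four cells with vertex $o$ in the arrangement formed by $\widehat X_x$, $H(u_1,0)$ and $H(u_2,0)$. We claim that $\bE m_n\to\bE m$.

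Translate the first arrangement by $-x$ and dilate it by the factor $n$. Given $(x,u_1,u_2)$, the parameters of the last $n-2$ lines are then independent, with density $n^{-1}f(u,\langle x,u\rangle+\tau/n)$. Fix $R>0$ and put
$$ \eta_n(x):=\int_{S^1}\int_{-R}^R|f(u,\langle x,u\rangle+\tau/n)-f(u,\langle x,u\rangle)|\,\D\tau\,\lambda_{S^1}(\D u).$$
For every disc $B$,
$$ \int_B\eta_n\,\D\lambda_2\le{\rm diam}\,B\int_{-R}^R\|f(\cdot\,,\cdot+\tau/n)-f\|_{L^1}\,\D\tau\to0,$$
by the continuity of translation in $L^1$. Since $x$ has a density, $\eta_n(x)\to0$ in probability.

Put $I_n(x)=2R\mu_x(S^1)+\eta_n(x)$. Each of the $n-2$ lines meets $RB^2$ with probability at most $I_n(x)/n$. The lines that do so can therefore be coupled with a Poisson process of the same intensity measure, with failure probability at most $I_n(x)^2/n$. That intensity measure differs from the one of the lines of $\widehat X_x$ meeting $RB^2$ by at most $\eta_n(x)+2I_n(x)/n$ in total variation. Hence the two arrangements can be coupled so that they agree in $RB^2$ with probability tending to one.

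If they agree there, and if the four cells in the definition of $m$ lie in the interior of $RB^2$, then $m_n=m$. These four cells are almost surely bounded, and $0\le m_n,m\le4$. Letting first $n$ and then $R$ tend to infinity, we obtain the claim.

Counting the corners of the triangular cells of $\widehat X_x$ by the Mecke formula, we have
$$ 3p(\Pi_x)A(\Pi_x)=\frac12\iint|u_1\wedge u_2|\,\bE(m\mid x,u_1,u_2)\,\mu_x(\D u_1)\,\mu_x(\D u_2).$$
With (\ref{7.1}), this gives $\bE m=6\int p(\Pi_x)A(\Pi_x)\,\lambda_2(\D x)$. The asserted limit relation therefore holds for $\bE N_n$.

A line added to $n-1$ others splits $n$ cells, so it changes the number of triangles by an amount between $-n$ and $2n$. Replacing one of the $n$ lines thus changes $N_n$ by at most $3n$. The bounded differences inequality \cite{McD89} yields
$$ \bP\left(|N_n-\bE N_n|>tn^2\right)\le2e^{-2t^2n/9},\qquad t>0,$$
and almost sure convergence follows from the Borel--Cantelli lemma.

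Finally, let $f$ be proportional to $(1+\tau^2)^{-3/2}$. The density of $\mu_x$ is then proportional to $\|\Lambda u\|^{-3}$, where $\Lambda=(I+xx^\top)^{1/2}$. The substitution $v=\Lambda u/\|\Lambda u\|$ in (\ref{2.2}) shows that $h(\Pi_x,y)$ is proportional to $\|\Lambda^{-1}y\|$. Hence every $\Pi_x$ is an ellipse, and equality holds.
\end{proof}

\end{document}
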